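\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the damped-driven Euler attractors]
{A short proof of the existence of strong $W^{1,p}$-attractors for the
damped-driven Euler system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chepyzhov, Ilyin and Zelik proved that the weak solutions of the damped and
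driven Euler equations in the plane have strong global and trajectory
attractors in $H^1\cap\{\curl u\in L^p\}$, $2\le p<\infty$. We give a short
self-contained proof. It rests on one $L^1$-estimate for the truncations
$(|\theta|-k)_+$ of a transported scalar, and uses neither the enstrophy
equality nor the energy method. The exponent enters only through an
integration in $k$, and the theorem is obtained for all $1<p<\infty$ at once.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec0}

This note is concerned with the long-time behaviour of the system
\begin{equation}\label{DDE}
\begin{cases}
\partial_tu+(u,\nabla)u+\nabla\pi+ru=g(x),\\
\Div u=0,\qquad x\in\R^2,
\end{cases}
\end{equation}
where the term $ru$, $r>0$, models Ekman friction in geophysical
flows~\cite{Ped}. The natural phase space is $H^1$. The system has no
smoothing effect, and the uniqueness theorem of Yudovich~\cite{Yud} does not
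apply in this space, so an attractor has to take all weak solutions into
account.

Attractors in the weak topology of $H^1$ go back to \cite{Il,BF,CV08}. Strong
attraction was proved on the torus for $\curl g\in L^\infty$ in \cite{CVZ},
and for infinite energy solutions, locally in space, in \cite{CZ}. The result
that we reprove is due to Chepyzhov, Ilyin and Zelik~\cite{CIZ}: if $g\in H^1$
and $\curl g\in L^p$, $2\le p<\infty$, then \eqref{DDE} has a global and a
trajectory attractor, which are compact and attracting in the norm
$\|u\|_{H^1}+\|\curl u\|_{L^p}$.

The proof in \cite{CIZ} has several stages. The enstrophy equality is taken
from the theory of DiPerna and Lions~\cite{DL}, and a weak trajectory
attractor from the abstract theory of~\cite{CVbook}. The energy method
\cite{Ball,MRW} then gives strong convergence at a fixed time, and finite
dimensional projections make it uniform in time. For $p>2$ the regularity of
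the attractor is found by solving auxiliary linear transport problems, after
which the energy method is run again, with the $L^p$-balance and the uniform
convexity of $L^p$. The forcing term of that balance is nonlinear in the
vorticity, so its limit requires a further argument; compare
\cite[Section~3]{Wag}. The later treatments known to us, for bounded domains
\cite{CIZ2} and for the viscous system and its inviscid limit \cite{Wag}, also
use the energy method.

We replace these stages by one inequality for the functionals
\[
\Phi_k(\theta)=\int_{\R^2}(|\theta|-k)_+\,dx,\qquad k>0.
\]
They are finite on $L^2$, they tolerate errors that are small only in $L^1$,
and $\|\theta\|_{L^p}^p$ is a weighted integral of them over $k$. Let $u_n$ be
solutions starting further and further in the past, let $u$ be their weak
limit, and let $\omega_n$, $\omega$ be the vorticities. Applied to $\omega_n$
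minus a mollification of $\omega$, the inequality shows that
$\Phi_k(\omega_n-\omega)\to0$ for each $k$, locally uniformly in time. Applied
to $\omega_n$ and $\omega$ themselves, it gives a majorant in $k$. Strong
convergence in $L^2$ and $L^p$ then follows by dominated convergence. The
range $1<p<2$, which is not treated in \cite{CIZ}, needs no extra work.

The tools are classical. Lemma~\ref{L:comm} is the solenoidal case of the
commutator lemma of \cite{DL} (see \cite{BCDJ} for much finer estimates), and
Theorem~\ref{T:level} is the renormalization argument of \cite{DL} applied to
the truncations of Stampacchia and Kruzhkov \cite{St,Kr}. We prove both in
full. Comparison with a regularized limit is a familiar device, see \cite{BS}
and, for the vorticity, \cite{CDE}. Strong convergence of vorticities with
\emph{strongly} convergent initial data is known from \cite{DL,CDE,CCS}.
Truncations were used in \cite{ZYS} to pass from $L^2$- to $L^p$-attractors of
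reaction--diffusion equations. Our contribution is the way these tools are
combined. No result of \cite{CIZ}, \cite{DL} or \cite{CVbook} is assumed.

Section~\ref{Sec1} contains the definition of weak solutions and the passage
to weak limits. In Section~\ref{Sec2} we prove the inequality for $\Phi_k$.
The main result, Theorem~\ref{T:main}, is stated and proved in
Section~\ref{Sec3}.

\section{Weak solutions and their weak limits}\label{Sec1}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of
$L^2(\R^2)$. Let $\cH$ and $\cH^1$ be the spaces of divergence free vector
fields of class $L^2$ and $H^1$, and let $\cH^{-1}$ be the dual of $\cH^1$. We
set $\curl v=\partial_1v^2-\partial_2v^1$, $v^\perp=(-v^2,v^1)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. On $\cH^1$ we have
$\|\nabla v\|=\|\curl v\|$ and use the norm
$\|v\|_1^2=\|v\|^2+\|\curl v\|^2$. Throughout, $g\in\cH^1$.

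Let $b(u,v,w)=((u,\nabla)v,w)$. For $v,w\in\cH^1$, integration by parts and
the embedding $H^1\subset L^4$ give
\begin{equation}\label{b}
b(v,v,w)=-(v\otimes v,\nabla w),\qquad
\|v\otimes v\|\le c\|v\|_1^2,\qquad b(v,v,v)=0.
\end{equation}
Since $(v,\nabla)v=v^\perp\curl v+\frac12\nabla|v|^2$, we also have
\begin{equation}\label{bcurl}
b(v,v,\nabla^\perp\varphi)=(v\curl v,\nabla\varphi),\qquad\varphi\in H^2.
\end{equation}

\begin{definition}\label{D:weak}
A \emph{weak solution} of \eqref{DDE} on a closed interval $I$ is a function
$u\in L^\infty_{\rm loc}(I;\cH^1)$ such that, for each $w\in\cH^1$,
\begin{equation}\label{weak}
\frac d{dt}(u,w)+b(u,u,w)+r(u,w)=(g,w)
\end{equation}
in the sense of distributions. The weak solutions on $\R_+=[0,\infty)$ that
are bounded in $\cH^1$ form the \emph{trajectory space} $\cK_+$. Those on $\R$
that are bounded in $\cH^1$ form the \emph{kernel} $\cK$.
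\end{definition}

By \eqref{b}, $\partial_tu\in L^\infty_{\rm loc}(I;\cH^{-1})$. A function in
$L^2_{\rm loc}(I;\cH^1)$ with derivative in $L^2_{\rm loc}(I;\cH^{-1})$ has a
representative in $C(I;\cH)$, and
$\frac d{dt}\|u\|^2=2\langle\partial_tu,u\rangle$ \cite[Lemma~III.1.2]{Tem}.
We always use this representative, which is weakly continuous in $\cH^1$. From
$\frac d{dt}\|u\|^2+2r\|u\|^2=2(g,u)$ we get
\begin{equation}\label{energy}
\|u(t)\|^2\le e^{-r(t-s)}\|u(s)\|^2+r^{-2}\|g\|^2,\qquad s\le t.
\end{equation}

\begin{lemma}\label{L:weak}
Let $u_n$ be weak solutions on $[-h_n,\infty)$, where $h_n\to\infty$, with
$\|u_n(t)\|_1\le M$. Then there are a subsequence and $u\in\cK$ such that, for
every $t\in\R$, $u_n(t)\to u(t)$ weakly in $\cH^1$ and strongly in
$L^2_{\rm loc}$. In particular, $\|u(t)\|_1\le M$.
\end{lemma}

\begin{proof}
Choose a subsequence that converges weakly in $\cH^1$ at all rational times.
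By \eqref{b} and \eqref{weak}, for each $w\in\cH^1$ the functions $(u_n(t),w)$
are Lipschitz uniformly in $n$. Hence a weak limit $u(t)$ exists for every
$t$, and the convergence is strong in $L^2_{\rm loc}$ by Rellich's theorem.
The tensors $u_n(t)\otimes u_n(t)$ are bounded in $L^2$ and tend to
$u(t)\otimes u(t)$ in $L^1_{\rm loc}$, hence weakly in $L^2$. Dominated
convergence in $t$ now gives \eqref{weak} for $u$.
\end{proof}

\begin{remark}\label{R:exist}
The existence of a trajectory with given $u(0)=u_0\in\cH^1$ is classical, and
is needed only to know that the attractors are not empty. We recall the
argument. Let $P_n$ be the Fourier projection onto $\{|\xi|\le n\}$. Requiring
\eqref{weak} for $u_n,w\in P_n\cH$, with $u_n(0)=P_nu_0$, gives a locally
Lipschitz ODE in $P_n\cH$. Take $w=u_n-\Delta u_n$. The nonlinear term
vanishes by \eqref{b} and by \eqref{bcurl} with $\varphi=\curl u_n$, so
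$\|u_n(t)\|_1^2\le\|u_0\|_1^2+r^{-2}\|g\|_1^2$ for all $t\ge0$. One passes to
the limit as in Lemma~\ref{L:weak}, with $w$ in the dense subspace
$\bigcup_mP_m\cH$ of $\cH^1$.
\end{remark}

\section{Vorticity equation and level set estimate}\label{Sec2}

We set
\[
f=r^{-1}\curl g,\qquad L_u\theta=\partial_t\theta+\Div(u\theta)+r\theta .
\]
Taking $w=\nabla^\perp\varphi$, $\varphi\in C_0^\infty$, in \eqref{weak} and
using \eqref{bcurl}, we see that the vorticity $\omega=\curl u$ of a weak
solution satisfies, in the sense of distributions,
\begin{equation}\label{vort}
L_u\omega=rf.
\end{equation}

Fix a smooth $\rho\ge0$ with integral one, supported in the unit disc. Write
$\rho_\eps(y)=\eps^{-2}\rho(y/\eps)$ and $\theta_\eps=\rho_\eps*\theta$, the
convolution being in $x$. Then
\begin{equation}\label{moll}
L_u\theta_\eps=(L_u\theta)_\eps+R_\eps(u,\theta),\qquad
R_\eps(u,\theta):=u\cdot\nabla\theta_\eps-\Div(u\theta)_\eps .
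\end{equation}

\begin{lemma}\label{L:comm}
If $u\in\cH^1$ and $\theta\in L^2$, then
$\|R_\eps(u,\theta)\|_{L^1}\le C\|\nabla u\|\|\theta\|$, and
$\|R_\eps(u,\theta)\|_{L^1}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We have
\[
R_\eps(u,\theta)(x)=\int\nabla\rho_\eps(y)\cdot\bigl(u(x)-u(x-y)\bigr)
\bigl(\theta(x-y)-\theta(x)\bigr)\,dy,
\]
because the part containing $\theta(x)$ equals $\theta\Div u_\eps=0$. As
$\|u-u(\cdot-y)\|\le|y|\|\nabla u\|$, the Cauchy--Schwarz inequality in $x$
gives
\[
\|R_\eps(u,\theta)\|_{L^1}\le\|\nabla u\|
\sup_{|y|\le\eps}\|\theta(\cdot-y)-\theta\|\int|y||\nabla\rho(y)|\,dy .
\]
Both claims follow, since translations are continuous in $L^2$.
\end{proof}

We need three properties of $\Phi_k(\theta)=\int(|\theta|-k)_+\,dx$. Let
$\theta,\eta\in L^2$, $k,l,m>0$, $1<q<\infty$, and put
$d\mu_q(k)=q(q-1)k^{q-2}dk$. Then
\begin{gather}
\Phi_{k+l}(\theta\pm\eta)\le\Phi_k(\theta)+\Phi_l(\eta),\label{sub}\\
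|\Phi_k(\theta)-\Phi_k(\eta)|\le k^{-1}(\|\theta\|+\|\eta\|)\|\theta-\eta\|,
\label{cont}\\
\int_0^\infty\Phi_{mk}(\theta)\,d\mu_q(k)=m^{1-q}\|\theta\|_{L^q}^q .
\label{cake}
\end{gather}
Here \eqref{sub} and \eqref{cake} hold pointwise in $x$. Inequality
\eqref{cont} is the Cauchy--Schwarz inequality on
$\{|\theta|>k\}\cup\{|\eta|>k\}$, a set of measure at most
$k^{-2}(\|\theta\|^2+\|\eta\|^2)$. In particular, $\Phi_k$ is continuous on
$L^2$ and $\Phi_k(\theta)\le\|\theta\|^2/k$.

\begin{theorem}\label{T:level}
Let $u\in L^\infty(s,T;\cH^1)$, $F\in L^2(\R^2)$ and
$G\in L^\infty(s,T;L^1)$. Let $\theta:[s,T]\to L^2$ be weakly continuous, and
let $L_u\theta=rF+G$ in the sense of distributions. Then, for $k>0$ and
$t\in[s,T]$,
\begin{equation}\label{level}
\Phi_k(\theta(t))\le e^{-r(t-s)}\Phi_k(\theta(s))+\Phi_k(F)
+\int_s^te^{-r(t-\tau)}\|G(\tau)\|_{L^1}\,d\tau .
\end{equation}
\end{theorem}

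\begin{proof}
The functions $\nabla\theta_\eps$ and
$\partial_t\theta_\eps=rF_\eps+G_\eps-r\theta_\eps-\Div(u\theta)_\eps$ are
bounded. Thus $\theta_\eps$ and $z=(|\theta_\eps|-k)_+$ are Lipschitz in
$(t,x)$. Almost everywhere,
\[
\partial_tz+u\cdot\nabla z+rz\le
r(|F_\eps|-k)_++|G_\eps|+|R_\eps(u,\theta)| .
\]
Indeed, on $\{z>0\}$ we multiply \eqref{moll} by $\sgn\theta_\eps$ and use
$|\theta_\eps|=z+k$, while on $\{z=0\}$ the left-hand side vanishes a.e.

The sets $\{z(t)>0\}$ have uniformly bounded measure, so $z$ and $\partial_tz$
belong to $L^\infty(s,T;L^1)$. Also $z(t)\in H^1$, whence $(u,\nabla z)=0$.
Integration in $x$ therefore gives
\[
\frac d{dt}\Phi_k(\theta_\eps)+r\Phi_k(\theta_\eps)\le
r\Phi_k(F_\eps)+\|G\|_{L^1}+\|R_\eps(u,\theta)\|_{L^1}.
\]
Apply Gronwall's inequality and let $\eps\to0$. The terms with $\Phi_k$
converge by \eqref{cont}. The commutator term disappears by
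Lemma~\ref{L:comm} and dominated convergence.
\end{proof}

We apply the theorem twice: to a vorticity, and to the difference between a
vorticity and a mollified one.

\begin{corollary}\label{C:bound}
The vorticity of any weak solution satisfies, for $s\le t$, $k>0$ and
$1<q<\infty$,
\begin{align}
\Phi_k(\omega(t))&\le e^{-r(t-s)}\Phi_k(\omega(s))+\Phi_k(f),\label{diss}\\
\|\omega(t)\|_{L^q}^q&\le e^{-r(t-s)}\|\omega(s)\|_{L^q}^q+\|f\|_{L^q}^q .
\label{dissq}
\end{align}
If $u\in\cK$, then for all $t\in\R$, $k>0$ and $1<q\le\infty$
\begin{equation}\label{kernel}
\Phi_k(\omega(t))\le\Phi_k(f),\qquad\|\omega(t)\|_{L^q}\le\|f\|_{L^q}.
\end{equation}
\end{corollary}

\begin{proof}
Inequality \eqref{diss} is \eqref{level} for equation \eqref{vort}. If
$u\in\cK$, then $\Phi_k(\omega(s))\le\|\omega(s)\|^2/k$ is bounded, and we let
$s\to-\infty$. The $L^q$-bounds follow from \eqref{cake}; for $q=\infty$ take
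$k>\|f\|_{L^\infty}$.
\end{proof}

\begin{corollary}\label{C:comp}
Let $u$ and $v$ be weak solutions on $[s,T]$ with vorticities $\omega$ and
$\zeta$. Then, for $k,\eps>0$ and $t\in[s,T]$,
\begin{multline}\label{comp}
\Phi_k(\zeta(t)-\omega_\eps(t))\le
e^{-r(t-s)}\Phi_k(\zeta(s)-\omega_\eps(s))+\Phi_k(f-f_\eps)\\
+\int_s^te^{-r(t-\tau)}\bigl(\|R_\eps(u,\omega)\|_{L^1}
+\|(v-u)\cdot\nabla\omega_\eps\|_{L^1}\bigr)\,d\tau .
\end{multline}
\end{corollary}

\begin{proof}
By \eqref{vort} and \eqref{moll},
\[
L_v(\zeta-\omega_\eps)=r(f-f_\eps)-R_\eps(u,\omega)
-(v-u)\cdot\nabla\omega_\eps ,
\]
and Theorem~\ref{T:level} applies.
\end{proof}

\begin{corollary}\label{C:cont}
Let $u$ be a weak solution on $[s,T]$, and let $f,\omega(s)\in L^q$, where
$1<q<\infty$. Then $\omega\in C([s,T];L^q)$.
\end{corollary}

\begin{proof}
Fix $k$. By \eqref{comp} with $v=u$ and Lemma~\ref{L:comm}, the quantity
$\delta_\eps=\sup_t\Phi_k(\omega(t)-\omega_\eps(t))$ tends to zero with
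$\eps$. Since $u\in C([s,T];\cH)$, we have $\omega_\eps\in C([s,T];L^2)$. The
inequality
\[
\Phi_{3k}(\omega(t')-\omega(t))\le
2\delta_\eps+\Phi_k(\omega_\eps(t')-\omega_\eps(t))
\]
thus shows that its left-hand side tends to zero as $t'\to t$. By \eqref{sub}
and \eqref{diss}, that side has the $\mu_q$-integrable majorant
$2\Phi_k(\omega(s))+2\Phi_k(f)$. We conclude by \eqref{cake} and dominated
convergence.
\end{proof}

\section{Strong global and trajectory $W^{1,p}$-attractors}\label{Sec3}

We fix $1<p<\infty$, set
\[
X_p=\{v\in\cH^1:\ \curl v\in L^p\},\qquad
\|v\|_{X_p}=\|v\|_1+\|\curl v\|_{L^p},
\]
and assume that $g\in X_p$. Thus $X_2=\cH^1$, and for $p\ge2$ this is the
space $\cH^1\cap\mathcal E_p$ of \cite{CIZ}. Let $S(h)u(t)=u(t+h)$ be the time
shift and $\Pi_+$ the restriction to $\R_+$.

For $B\subset\cK_+$ we write $B(t)=\{u(t):u\in B\}$, and call $B$
\emph{bounded} if $B(0)$ is bounded in $X_p$. By \eqref{energy}, \eqref{dissq}
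and Corollary~\ref{C:cont} with $q=2$ and $q=p$, this is the same as being a
bounded subset of $C_b(\R_+;X_p)$.

\begin{definition}[see \cite{CVbook,CIZ}]\label{D:attr}
A bounded set $\mathfrak A\subset\cK_+$ is a \emph{strong trajectory
attractor} in $X_p$ if it is compact in $C_{\rm loc}(\R_+;X_p)$, if
$S(h)\mathfrak A=\mathfrak A$ for $h\ge0$, and if
\begin{equation}\label{attr}
\lim_{h\to\infty}\dist_{C([0,T];X_p)}(S(h)B,\mathfrak A)=0
\end{equation}
for all bounded $B\subset\cK_+$ and all $T>0$. The \emph{global attractor} in
$X_p$ is the smallest compact set $\mathcal A\subset X_p$ such that
$\dist_{X_p}(B(t),\mathcal A)\to0$ as $t\to\infty$ for all bounded
$B\subset\cK_+$. Here $\dist$ is the Hausdorff semidistance.
\end{definition}

\begin{proposition}\label{P:strong}
Let $u_n$ be weak solutions on $[-h_n,\infty)$, where $0\le h_n\to\infty$, and
let $u_n(-h_n)$ be bounded in $X_p$. Then there is $u\in\cK$ such that, along
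a subsequence, $u_n\to u$ in $C([0,T];X_p)$ for every $T>0$.
\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{dissq}, $\|u_n(t)\|_1\le M$ for some $M$. Take
the subsequence and the limit $u\in\cK$ from Lemma~\ref{L:weak}. Both $u_n$
and $u$ are continuous in $X_p$, by Corollary~\ref{C:cont} and \eqref{kernel}.
Fix $T$ and put $\omega_n=\curl u_n$, $\omega=\curl u$,
\[
D_n(k)=\sup_{0\le t\le T}\Phi_{2k}(\omega_n(t)-\omega(t)).
\]

\emph{Step 1: $D_n(k)\to0$ for each $k>0$.} Add the inequalities \eqref{comp}
for $v=u_n$ and for $v=u$, with $s=-h_n$. By \eqref{sub} and \eqref{cont},
\begin{multline*}
D_n(k)\le\frac{8M^2}ke^{-rh_n}
+\int_{-h_n}^Te^{r\tau}\|(u_n-u)\cdot\nabla\omega_\eps\|_{L^1}\,d\tau\\
+2\Phi_k(f-f_\eps)+2\int_{-\infty}^Te^{r\tau}\|R_\eps(u,\omega)\|_{L^1}\,d\tau .
\end{multline*}
The second line does not depend on $n$. It tends to zero as $\eps\to0$, by
\eqref{cont}, Lemma~\ref{L:comm} and dominated convergence.

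For fixed $\eps$ the two terms on the right in the first line tend to zero as
$n\to\infty$. Indeed, $|u_n(\tau)-u(\tau)|$ is bounded in $L^2$ and tends to
zero in $L^2_{\rm loc}$, hence weakly in $L^2$. So
\[
\|(u_n-u)\cdot\nabla\omega_\eps\|_{L^1}\le(|u_n-u|,|\nabla\omega_\eps|)\to0
\]
for each $\tau$, and this quantity is at most $CM^2/\eps$.

\emph{Step 2: the vorticities.} By \eqref{sub}, \eqref{diss} and
\eqref{kernel},
\[
D_n(k)\le2\Phi_k(f)+e^{-rh_n}\Phi_k(\omega_n(-h_n)).
\]
This remains true with $\min\{D_n(k),2\Phi_k(f)\}$ in place of $2\Phi_k(f)$.
Let $q=2$ or $q=p$. Integrating in $k$ and using \eqref{cake}, we find
\begin{multline*}
2^{1-q}\sup_{0\le t\le T}\|\omega_n(t)-\omega(t)\|_{L^q}^q\\
\le\int_0^\infty\min\{D_n(k),2\Phi_k(f)\}\,d\mu_q(k)
+e^{-rh_n}\|\omega_n(-h_n)\|_{L^q}^q .
\end{multline*}
Since $f\in L^q$, the right-hand side tends to zero by Step~1 and dominated
convergence.

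\emph{Step 3: the velocities.} Fix $t\in[0,T]$ and use the time-independent
test field $w=u_n(t)-u(t)$ in \eqref{weak}. By \eqref{b},
\[
\frac d{d\tau}(u_n(\tau)-u(\tau),w)+r(u_n(\tau)-u(\tau),w)
\le2cM^2\|\nabla w\| .
\]
Gronwall's inequality on $[-h_n,t]$ gives
\[
\|u_n(t)-u(t)\|^2\le4M^2e^{-rh_n}+2cM^2r^{-1}\|\omega_n(t)-\omega(t)\| .
\]
By Step~2 this tends to zero uniformly on $[0,T]$.
\end{proof}

We can now prove the main result. For $p\ge2$ it comprises Theorems 5.2, 5.3
and 6.2--6.4 of \cite{CIZ}, in the numbering of the arXiv version.

\begin{theorem}\label{T:main}
Let $1<p<\infty$ and $g\in X_p$. Then the sets
\[
\mathfrak A=\Pi_+\cK,\qquad\mathcal A=\mathfrak A(0)
\]
are non-empty, and are the strong trajectory attractor and the global
attractor of \eqref{DDE} in $X_p$. Every $u\in\mathfrak A$ belongs to
$C_b(\R_+;X_p)$ and satisfies, for $t\ge0$ and $1<q\le\infty$,
\begin{equation}\label{bounds}
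\|u(t)\|\le r^{-1}\|g\|,\qquad
\|\curl u(t)\|_{L^q}\le r^{-1}\|\curl g\|_{L^q}.
\end{equation}
\end{theorem}

\begin{proof}
For $u\in\cK$ the bounds \eqref{bounds} hold at all $t\in\R$, by
\eqref{kernel} and by \eqref{energy} with $s\to-\infty$. Hence $\mathfrak A$
is bounded. Since $\cK$ is invariant under all time shifts,
$S(h)\mathfrak A=\mathfrak A$. Proposition~\ref{P:strong} with $h_n=n$ applies
to any sequence in $\cK$. Therefore $\mathfrak A$ is compact in the metrizable
space $C_{\rm loc}(\R_+;X_p)$, and $\mathcal A$ is compact in $X_p$.

Let $B\subset\cK_+$ be bounded, $v_n\in B$ and $h_n\to\infty$. By
Proposition~\ref{P:strong} for $u_n(t)=v_n(t+h_n)$, a subsequence of
$S(h_n)v_n$ converges in $C_{\rm loc}(\R_+;X_p)$ to an element of
$\mathfrak A$. As $v_n$ and $h_n$ are arbitrary, this proves \eqref{attr}. It
also shows that $\mathfrak A\ne\varnothing$, since there is a trajectory
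starting from $0$ by Remark~\ref{R:exist}.

Evaluating \eqref{attr} at $t=0$, we get $\dist_{X_p}(B(h),\mathcal A)\to0$.
Finally, $\mathfrak A$ is a bounded set with $\mathfrak A(t)=\mathcal A$ for
all $t$, so every compact attracting set contains $\mathcal A$.
\end{proof}

\begin{remark}
The topology of $C_{\rm loc}(\R_+;\cH^1)$ is finer than the local weak-$*$
topology of $L^\infty_{\rm loc}(\R_+;\cH^1)$. The case $p=2$ therefore shows
that $\mathfrak A$ is also the weak trajectory attractor, which in \cite{CIZ}
has to be constructed first.
\end{remark}

\end{document}
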